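\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of $L^2$-concentration for the radial\\ Zakharov system below the energy norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the concentration theorem of Fang and Zhong for radial blow-up solutions of the two-dimensional Zakharov system with data in $H^s\times L^2\times H^{-1}$. The proof covers $\frac12<s<1$, in place of $\frac{16}{17}<s<1$, and does not use the $I$-method. We truncate the Schr\"odinger datum in frequency and evolve it by the linear Schr\"odinger equation whose potential is the given wave component. The energy increment is then governed by one bilinear estimate, which follows from radial Strichartz estimates and the Morawetz identity.
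\\\\
\textit{Keywords}: Zakharov system; $L^2$-concentration; blow-up; local smoothing; global existence
\end{abstract}

\section{Introduction}

This note concerns blow-up for the Zakharov system on $\R^2$,
\begin{equation}\label{Z}
\left\{\begin{array}{l}
iu_t+\Delta u=nu,\\
n_{tt}-\Delta n=\Delta|u|^2,\\
(u,n,n_t)|_{t=0}=(u_0,n_0,n_1),
\end{array}\right.
\end{equation}
with $u$ complex and $n$ real. In Zakharov's model of Langmuir waves \cite{Z}, $u$ is the envelope of the electric field and $n$ is the fluctuation of the ion density. Ginibre, Tsutsumi and Velo \cite{GTV} solved (\ref{Z}) locally in time in $H^s\times L^2\times H^{-1}$ for $\frac12\le s\le1$. We write $[0,T^*)$ for the maximal interval of existence.

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$. Blow-up solutions of the focusing cubic Schr\"odinger equation, which is the subsonic limit of (\ref{Z}), concentrate at least the mass of $Q$; see \cite{MT} for radial $H^1$ data and \cite{CRSW} for rougher radial data. Glangetas and Merle \cite{GM} proved the analogous result for (\ref{Z}) with $s=1$. Fang and Zhong \cite{FZ} extended it to radial data with $s>\frac{16}{17}$, and a sequel \cite{ZF} lowered the threshold to $\frac{12}{13}$ (see the account in \cite{FPZ}). Both papers use the $I$-method, which calls for a modified local theory and a case-by-case analysis of multilinear expressions in Bourgain spaces.

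We prove the following statement, which contains the main theorem of \cite{FZ}. Here $B_R=\{|x|\le R\}$.

\begin{thm}\label{main}
Let $\frac12<s<1$, let $(u_0,n_0,n_1)\in H^s\times L^2\times H^{-1}$ be radial, and suppose that $T^*<\infty$. Then there are times $t_k\uparrow T^*$ such that, for every $R>0$,
\begin{equation}\label{concu}
\liminf_{k\to\infty}\|u(t_k)\|_{L^2(B_R)}\ge\|Q\|_{L^2}
\end{equation}
and
\begin{equation}\label{concn}
\liminf_{k\to\infty}\|n(t_k)\|_{L^1(B_R)}\ge m_n:=c\,\|u_0\|_{L^2}^{-2},
\end{equation}
where $c>0$ is an absolute constant. In particular the same bounds hold for the upper limits as $t\to T^*$.
\end{thm}

\begin{rem}
We do not impose the Hamiltonian condition $n_1\in\dot H^{-1}$. As in \cite{FZ}, radial symmetry is essential to the argument. Apart from the local existence theorem and classical inequalities, the only result we quote is the radial endpoint Strichartz estimate for the free equation, which \cite{FZ} also uses.
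\end{rem}

Since $\|u(t)\|_{L^2}$ is conserved, (\ref{concu}) has the following consequence.

\begin{cor}
If $\frac12<s<1$ and the data are radial with $\|u_0\|_{L^2}<\|Q\|_{L^2}$, then $T^*=\infty$.
\end{cor}

For Hamiltonian data without symmetry, refinements of the $I$-method give global existence below $\|Q\|_{L^2}$ for $s>\frac34$ \cite{FPZ}, $s>\frac23$ \cite{P} and $s>\frac9{14}$ \cite{K}. On the torus, Wang \cite{Wa} recently reached $s>\frac12$ by adding quartic and quintic corrections to the modified energy.

We now describe the proof. Let $\Lambda=\sqrt{-\Delta}$, and let $P_\lambda$ be the sharp Fourier cut-off to $|\xi|\le\lambda$. Put $h=P_1n_1$ and $v=\Lambda^{-1}(n_t-h)$. The wave equation becomes
\begin{equation}\label{wave}
n_t=\Lambda v+h,\qquad v_t=-\Lambda(n+|u|^2).
\end{equation}
The energy is
\[
H(a,n,v)=\int_{\R^2}\Big(|\nabla a|^2+n|a|^2+\frac12n^2+\frac12v^2\Big)dx,
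\]
and it may be infinite for $a=u$. However, once $n$ is given, the equation for $u$ is linear. If $a$ is \emph{any} solution of $ia_t+\Delta a=na$, then formally
\begin{equation}\label{formal}
\frac{d}{dt}H(a,n,v)=\int h\,(n+|a|^2)+\int\Lambda v\,(|a|^2-|u|^2).
\end{equation}
No commutator appears, and $\|u-a\|_{L^2}$ is constant in time. Let $K$ be the maximum of $\|(n,v)\|_{L^2}$ up to time $T$, and take $a(0)=P_{K^2}u_0$. The initial energy is $O(K^{4-4s})$, and local smoothing shows that the increment is $O(K^{3-2s}\log K)$. Both are $o(K^2)$ when $s>\frac12$. Concentration then follows from the Gagliardo--Nirenberg inequalities, with no compactness argument.

Several ingredients have antecedents. Splitting the datum in frequency is Bourgain's idea \cite{B}, although here it is done only once and both pieces follow the same linear flow. Colliander, Holmer and Tzirakis \cite{CHT} iterate mass conservation over intervals determined by the size of the wave. Candy, Herr and Nakanishi \cite{CHN} study the linear Schr\"odinger flow with a wave potential, and Kenig, Ponce and Vega \cite{KPV} applied local smoothing to (\ref{Z}). The correction $h$ is a variant of a device in \cite{GM}. The aim of showing that a modified energy is of lower order at well-chosen times comes from \cite{CRSW,FZ}, and the final localization by radial decay follows \cite{MT}.

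Section 2 collects the tools. Section 3 recalls the local theory and studies the linear flow. Section 4 bounds the modified energy, and Section 5 proves Theorem \ref{main}.

\section{Notations, Norms and Estimates}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$, and $H^\infty=\bigcap_mH^m$. Mixed norms such as $L^q_tL^p_x$ are taken over $[0,T]\times\R^2$ unless another time interval is shown. The notation $A\lesssim B$ means $A\le CB$. In this section $C$ is absolute.

\medskip
1. \emph{Gagliardo--Nirenberg inequalities.} For $f\in H^1$,
\begin{equation}\label{GN}
\|f\|_4^2\le\sqrt2\,\frac{\|f\|_2}{\|Q\|_2}\|\nabla f\|_2,\qquad
\|f\|_6^2\lesssim\|f\|_2^{2/3}\|\nabla f\|_2^{4/3}.
\end{equation}
The sharp constant in the first is due to Weinstein \cite{We}.

\medskip
2. \emph{Radial decay} \cite{Str}. For radial $f\in H^1$,
\begin{equation}\label{strauss}
|x|\,|f(x)|^2\lesssim\|f\|_2\|\nabla f\|_2.
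\end{equation}

3. \emph{Strichartz estimates.} Tao \cite{T} and Stefanov \cite{Ste} proved that, for radial $\varphi\in L^2$,
\begin{equation}\label{endpoint}
\|e^{it\Delta}\varphi\|_{L^2(\R;L^\infty)}\lesssim\|\varphi\|_2.
\end{equation}
We need a weighted version. Estimates of this kind are known (compare \cite{BD}), and we include the proof.

\begin{lem}\label{weighted}
Let $K>0$, $w(x)=(1+K|x|)^{1/2}$, and let $J$ be an interval with $|J|\le K^{-2}$. Then for radial $\varphi\in L^2$,
\[
\|w\,e^{it\Delta}\varphi\|_{L^2(J;L^\infty)}\lesssim\|\varphi\|_2.
\]
\end{lem}

\begin{proof}
We have $w\le1+K^{1/2}|x|^{1/2}$ and $K^{1/2}|J|^{1/4}\le1$. By (\ref{endpoint}) and H\"older's inequality in time, it suffices to show that
\begin{equation}\label{L4}
\big\||x|^{1/2}e^{it\Delta}\varphi\big\|_{L^4(\R;L^\infty)}\lesssim\|\varphi\|_2.
\end{equation}
On radial functions, the kernel of $e^{it\Delta}$ may be replaced by its angular average
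\[
(4\pi it)^{-1}e^{i(|x|^2+|y|^2)/4t}J_0\big(|x||y|/2t\big).
\]
The Bessel function satisfies $|J_0(z)|\lesssim|z|^{-1/2}$, so $|x|^{1/2}e^{it\Delta}|x|^{1/2}$ maps radial $L^1$ to $L^\infty$ with norm $O(|t|^{-1/2})$. For test functions $F$ radial in $x$, the Hardy--Littlewood--Sobolev inequality gives
\[
\Big\|\int e^{-it\Delta}|x|^{1/2}F(t)\,dt\Big\|_2^2
\lesssim\iint\frac{\|F(t)\|_1\|F(\tau)\|_1}{|t-\tau|^{1/2}}\,dt\,d\tau
\lesssim\|F\|_{L^{4/3}(\R;L^1)}^2.
\]
Now (\ref{L4}) follows by duality.
\end{proof}

4. \emph{Energy and Morawetz identities.} Let $V\in C^1([0,T];H^\infty)$ be real and radial. By Picard iteration, the equation $if_t+\Delta f=Vf$ has a propagator that is unitary on $L^2$ and preserves $H^\infty$ and radial symmetry. For $H^\infty$ solutions, integration by parts gives
\begin{equation}\label{energy}
\frac{d}{dt}\int\big(|\nabla f|^2+V|f|^2\big)=\int V_t|f|^2
\end{equation}
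and the Morawetz identity (as in \cite{LS})
\begin{equation}\label{morawetz}
\begin{split}
\frac{d}{dt}\,\mathrm{Im}\int\bar f\,\nabla\phi\cdot\nabla f
={}&2\int D^2\phi(\nabla f,\nabla\bar f)-\frac12\int\Delta^2\phi\,|f|^2\\
&+\int V\big(\Delta\phi\,|f|^2+\nabla\phi\cdot\nabla|f|^2\big).
\end{split}
\end{equation}
We shall take $\phi=(r^2+|x|^2)^{1/2}$ with $r>0$. This function is convex, and
\begin{equation}\label{phi}
|\nabla\phi|\le1,\quad|\Delta\phi|\lesssim r^{-1},\quad|\Delta^2\phi|\lesssim r^{-3},\quad
D^2\phi\gtrsim r^{-1}\mathrm{Id}\ \text{ on }B_r.
\end{equation}

\section{Local Existence Theory and the Linear Flow}

\begin{prop}[{\cite[Proposition 1.1]{GTV}}]\label{lwp}
Let $\frac12<s<1$. For data in $H^s\times L^2\times H^{-1}$, problem (\ref{Z}) has a solution with
\[
(u,n,n_t)\in C([0,\delta];H^s\times L^2\times H^{-1}),
\]
unique in the Bourgain class of \cite{GTV}. The time $\delta>0$ can be chosen to depend only on $s$ and an upper bound for the norm of the data.
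\end{prop}

From now on $(u,n)$ is as in Theorem \ref{main}. It is radial by uniqueness, and its norm in $H^s\times L^2\times H^{-1}$ is unbounded on $[0,T^*)$. Implicit constants may depend on $s$, $T^*$ and the data, but not on the parameters $T,K,M,\lambda,r$ below.

We first check that $v$ is well defined. We have $h\in L^2\cap L^\infty$, and $n+|u|^2\in C([0,T^*);L^2)$ because $H^s\subset L^4$. Define $v$ by
\[
P_1v(t)=-\Lambda P_1\int_0^t(n+|u|^2)\,d\tau,\qquad(1-P_1)v=\Lambda^{-1}(1-P_1)n_t.
\]
Then $v\in C([0,T^*);L^2)$ and (\ref{wave}) holds. For $0<T<T^*$ set
\[
W(t)=\big(\|n(t)\|_2^2+\|v(t)\|_2^2\big)^{1/2},\qquad K=K(T)=\max\Big\{2,\max_{[0,T]}W\Big\},
\]
and let $w=(1+K|x|)^{1/2}$.

To work with smooth functions we regularize the potential. For an integer $M\ge1$, let $U_M(t)$ be the propagator from time $0$ of
\[
if_t+\Delta f=Vf,\qquad V=P_Mn\in C^1([0,T];H^\infty).
\]
By (\ref{wave}), $\|V\|_2\le K$ and $\|V_t\|_{H^{-1}}\lesssim K$ on $[0,T]$.

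\begin{prop}\label{linear}
Let $\varphi\in H^\infty$ be radial and $f(t)=U_M(t)\varphi$. Then
\begin{align}
\|wf\|_{L^2_tL^\infty_x}&\lesssim K\|\varphi\|_2,\label{S}\\
\|f\|_{L^\infty_tH^1_x}&\lesssim\|\varphi\|_{H^1}+K^2\|\varphi\|_2.\label{E}
\end{align}
\end{prop}

\begin{proof}
Normalize $\|\varphi\|_2=1$, so that $\|f(t)\|_2=1$. Let $J\subset[0,T]$ be an interval with $|J|\le\eta^2K^{-2}$, where $0<\eta\le1$. Duhamel's formula from the left endpoint of $J$, Minkowski's inequality and Lemma \ref{weighted} give
\[
\|wf\|_{L^2(J;L^\infty)}\le C+C\|Vf\|_{L^1(J;L^2)}\le C+C\eta\|f\|_{L^2(J;L^\infty)}.
\]
The right side is finite and $w\ge1$. If $\eta$ is a small absolute constant, we conclude that $\|wf\|_{L^2(J;L^\infty)}\lesssim1$. Summing the squares over $O(K^2)$ such intervals proves (\ref{S}).

Let $Z=\|f\|_{L^\infty_tH^1_x}$. By (\ref{GN}) and the product rule,
\[
\Big|\int V|f|^2\Big|\lesssim KZ,\qquad
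\Big|\int V_t|f|^2\Big|\lesssim K\big\||f|^2\big\|_{H^1}\lesssim KZ\|f\|_\infty.
\]
Integrating (\ref{energy}) and using (\ref{S}), we get $Z^2\lesssim\|\varphi\|_{H^1}^2+K^2Z$. This gives (\ref{E}).
\end{proof}

\begin{lem}\label{approx}
Let $u_M(t)=U_M(t)u_0$. Then $u_M\to u$ in $C([0,T];L^2)$ as $M\to\infty$. In particular $\|u(t)\|_2=\|u_0\|_2$.
\end{lem}

\begin{proof}
Let $g(t)=U_M(t)\psi$, with $\psi\in H^\infty$ radial and $\|\psi\|_2=1$. Since $u\in C^1([0,T];H^{-2})$ and $\langle u_M,g\rangle$ is constant,
\[
\frac{d}{dt}\langle u-u_M,g\rangle=-i\langle(n-P_Mn)u,g\rangle.
\]
So (\ref{S}) gives
\[
|\langle u(t)-u_M(t),g(t)\rangle|\lesssim K\|n-P_Mn\|_{L^2_tL^2_x}\|u\|_{L^\infty_tL^2_x}.
\]
For each $t$, the functions $g(t)$ are dense in the unit sphere of radial $L^2$. Hence the right side bounds $\|u(t)-u_M(t)\|_2$, and it tends to $0$.
\end{proof}

It follows that blow-up is detected by the wave component alone.

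\begin{cor}\label{blowup}
$W$ is unbounded on $[0,T^*)$.
\end{cor}

\begin{proof}
Otherwise $K(T)$ is bounded. By (\ref{E}), unitarity and interpolation, $U_M(t)$ is then bounded on radial $H^s$, uniformly in $M$ and $t<T^*$. By Lemma \ref{approx}, $\|u(t)\|_{H^s}$ is bounded. So is $\|n\|_2+\|n_t\|_{H^{-1}}\lesssim W+1$, which contradicts $T^*<\infty$.
\end{proof}

\section{Estimates for the Modified Energy}

The next proposition replaces the almost conservation law of the $I$-method.

\begin{prop}\label{key}
Let $0<T<T^*$ and $K=K(T)$. There is a radial $a_T\in H^1$ such that
\[
\|a_T\|_2\le\|u_0\|_2,\qquad\|u(T)-a_T\|_2\lesssim K^{-2s},
\]
and
\[
H\big(a_T,n(T),v(T)\big)\le CK^{3-2s}\log K.
\]
\end{prop}

Its proof rests on a gain of almost half a derivative in products of solutions.

\begin{lem}\label{bilinear}
Let $\lambda\ge K^2$, and let $\varphi,\psi\in L^2$ be radial with Fourier support in $\{|\xi|\le\lambda\}$. Then $f=U_M(t)\varphi$ and $g=U_M(t)\psi$ satisfy
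\[
\|f\bar g\|_{L^1_tH^1_x}\lesssim K\lambda^{1/2}(\log\lambda)\,\|\varphi\|_2\|\psi\|_2.
\]
\end{lem}

\begin{proof}
Normalize $\|\varphi\|_2=\|\psi\|_2=1$ and put $Y=\|w^{-1}\nabla f\|_{L^2_tL^2_x}$. By (\ref{S}),
\[
\|f\bar g\|_{L^1_tL^2_x}\lesssim K,\qquad
\|\bar g\nabla f\|_{L^1_tL^2_x}\le\|wg\|_{L^2_tL^\infty_x}Y\lesssim KY.
\]
Since $f$ and $g$ play symmetric roles, it suffices to prove that $Y\lesssim\lambda^{1/2}\log\lambda$.

By (\ref{E}), $\|\nabla f(t)\|_2\lesssim\lambda$. For $r\ge1/K$, integrate (\ref{morawetz}) over $[0,T]$ and use (\ref{phi}) and (\ref{S}):
\begin{equation}\label{smoothing}
\begin{split}
\frac1r\int_0^T\!\!\int_{B_r}|\nabla f|^2
&\lesssim\lambda+r^{-3}+r^{-1}K\|f\|_{L^1_tL^\infty_x}+K\|wf\|_{L^2_tL^\infty_x}Y\\
&\lesssim\lambda+K^3+K^2Y.
\end{split}
\end{equation}
Apply this with $r_j=2^j/K$ for $0\le j\le\lceil\log_2\lambda\rceil$. We have $w^{-2}\le2/(Kr_j)$ on $B_{r_j}\setminus B_{r_{j-1}}$, and on all of $B_{r_0}$ when $j=0$. Outside the largest ball $w^{-2}\le\lambda^{-1}$, so that region contributes $O(\lambda)$ to $Y^2$. Summing, and using $K^2\le\lambda$, we obtain
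\[
Y^2\lesssim\frac{\log\lambda}{K}\big(\lambda+K^3+K^2Y\big)+\lambda
\lesssim(\log\lambda)\big(\lambda+\lambda^{1/2}Y\big).
\]
Since $Y$ is finite, $Y\lesssim\lambda^{1/2}\log\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $N=K^2$, $f_\lambda(t)=U_M(t)P_\lambda u_0$ and $a=f_N$. We shall take $a_T=a(T)$ with $M$ large. By unitarity,
\begin{equation}\label{close}
\|a(t)\|_2\le\|u_0\|_2,\qquad\|u_M(t)-a(t)\|_2=\|(1-P_N)u_0\|_2\lesssim K^{-2s}.
\end{equation}

Write $n^M=P_Mn$, $v^M=P_Mv$ and $H_M(t)=H(a,n^M,v^M)(t)$. From (\ref{energy}) and (\ref{wave}) we get the rigorous form of (\ref{formal}):
\begin{align*}
H_M'&=\int(\Lambda v^M+h)(|a|^2+n^M)-\int\Lambda v^M(n^M+|u|^2)\\
&=\int h(n^M+|a|^2)+\int\Lambda v^M(|a|^2-|u_M|^2)+\int\Lambda v^M(|u_M|^2-|u|^2).
\end{align*}
Denote the integrals of these three terms over $[0,T]$ by $I$, $II$ and $III$.

\medskip
\emph{Estimate of $I$.} Since $h\in L^2\cap L^\infty$, we have $|I|\lesssim K$.

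\medskip
\emph{Estimate of $II$.} As $\lambda\to\infty$, $|f_\lambda|^2\to|u_M|^2$ in $L^\infty_tL^1_x$. Hence, summing over $\lambda=N,2N,4N,\dots$,
\[
|u_M|^2-|a|^2=\sum_\lambda\mathrm{Re}\Big[(f_{2\lambda}-f_\lambda)\overline{(f_{2\lambda}+f_\lambda)}\Big].
\]
The initial values of the two factors have frequencies at most $2\lambda$, and $L^2$ norms $O(\lambda^{-s})$ and $O(1)$. Lemma \ref{bilinear} and $s>\frac12$ give
\begin{equation}\label{tail}
\big\||u_M|^2-|a|^2\big\|_{L^1_tH^1_x}\lesssim\sum_\lambda K\lambda^{\frac12-s}\log\lambda\lesssim K^{2-2s}\log K.
\end{equation}
Since $\|v^M\|_2\le K$, it follows that $|II|\lesssim K^{3-2s}\log K$.

\medskip
\emph{Estimate of $III$.} This term comes from the regularization and vanishes in the limit. Let $\rho_M=|u_M|^2-|u|^2$. By Lemma \ref{approx}, $\rho_M\to0$ in $L^\infty_tL^1_x$. By (\ref{tail}) and Lemma \ref{bilinear} with $f=g=a$, the functions $|u_M|^2$ are bounded in $L^1_tH^1_x$ uniformly in $M$. By Fatou's lemma $|u|^2$ belongs to this space too, so $\rho_M$ is bounded in it. For $L\le M$,
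\[
|III|\le\|\Lambda P_Lv\|_{L^1_tL^\infty_x}\|\rho_M\|_{L^\infty_tL^1_x}
+\|(1-P_L)v\|_{L^\infty_tL^2_x}\|\rho_M\|_{L^1_tH^1_x}.
\]
Let $M\to\infty$ and then $L\to\infty$. Since $v\in C([0,T];L^2)$, we find that $III\to0$.

\medskip
At time $0$, the embedding $H^s\subset L^4$ gives $|H_M(0)|\lesssim N^{2-2s}=K^{4-4s}$. Both $4-4s$ and $1$ are smaller than $3-2s$. Therefore
\[
\limsup_{M\to\infty}H_M(T)\le CK^{3-2s}\log K.
\]
By (\ref{E}), $a(T)$ is bounded in $L^4$ uniformly in $M$, so
\[
H\big(a(T),n(T),v(T)\big)-H_M(T)\to0\qquad\text{as }M\to\infty.
\]
Together with (\ref{close}) and Lemma \ref{approx}, this shows that $a_T=a(T)$ has the required properties when $M$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{main}}

For each large integer $k$, let $t_k$ be the first time at which $W(t)=k$. These times exist by Corollary \ref{blowup}. They increase to $T^*$, and $K(t_k)=W(t_k)=k$. Write $n=n(t_k)$, and let $a=a_{t_k}$ be given by Proposition \ref{key}. Since $s>\frac12$, as $k\to\infty$ we have $\|u(t_k)-a\|_2\to0$ and
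\begin{equation}\label{almost}
\|\nabla a\|_2^2+\frac{k^2}2+\int n|a|^2\le o(k^2),\qquad\|n\|_2\le k.
\end{equation}
By (\ref{GN}), $|\int n|a|^2|\lesssim k\|\nabla a\|_2$. Thus (\ref{almost}) implies $\|\nabla a\|_2\lesssim k$.

Fix $R>0$; the error terms below may depend on $R$. Choose a smooth function $0\le\chi\le1$, supported in $B_R$ and equal to $1$ on $B_{R/2}$, and set $b=\chi a$. Then
\[
\|\nabla b\|_2^2\le\|\nabla a\|_2^2+O(k),
\]
and by (\ref{strauss}),
\[
\Big|\int n\big(|a|^2-|b|^2\big)\Big|\le\|n\|_2\|a\|_2\|a\|_{L^\infty(|x|\ge R/2)}=O(k^{3/2}).
\]
So (\ref{almost}) also holds with $b$ in place of $a$. Put $D=\|\nabla b\|_2^2+\frac12k^2$. Since $D\ge\frac12k^2$, we obtain
\begin{equation}\label{final}
(1-o(1))\,D\le\int_{B_R}|n|\,|b|^2.
\end{equation}
Each assertion of the theorem comes from one upper bound for the right side.

First, by the Cauchy--Schwarz inequality and the sharp inequality in (\ref{GN}),
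\[
\int_{B_R}|n|\,|b|^2\le k\|b\|_4^2\le\frac{\|b\|_2}{\|Q\|_2}\,\sqrt2\,k\|\nabla b\|_2\le\frac{\|b\|_2}{\|Q\|_2}\,D.
\]
Hence $\|b\|_2\ge(1-o(1))\|Q\|_2$. As $\|b\|_2\le\|u(t_k)\|_{L^2(B_R)}+o(1)$, this proves (\ref{concu}). In particular $u_0\neq0$.

Second, by H\"older's inequality and the $L^6$ inequality in (\ref{GN}),
\begin{align*}
\int_{B_R}|n|\,|b|^2&\le\|n\|_{L^1(B_R)}^{1/3}\|n\|_2^{2/3}\|b\|_6^2\\
&\le C\|n\|_{L^1(B_R)}^{1/3}\|u_0\|_2^{2/3}\,k^{2/3}\|\nabla b\|_2^{4/3}
\le2C\big(\|n\|_{L^1(B_R)}\|u_0\|_2^2\big)^{1/3}D,
\end{align*}
where $C$ is absolute. Comparison with (\ref{final}) gives (\ref{concn}) with $c=(2C)^{-3}$. \qed

\begin{thebibliography}{99}

\bibitem{BD} V. Banica and T. Duyckaerts, \emph{Weighted Strichartz estimates for radial Schr\"odinger equation on noncompact manifolds}, arXiv:0707.3370.

\bibitem{B} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.

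\bibitem{CHN} T. Candy, S. Herr and K. Nakanishi, \emph{Global wellposedness for the energy-critical Zakharov system below the ground state}, arXiv:2005.09932.

\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein--Gordon--Schr\"odinger systems}, Trans. Amer. Math. Soc. 360 (2008), 4619--4638.

\bibitem{CRSW} J. Colliander, S. Raynor, C. Sulem and J. D. Wright, \emph{Ground state mass concentration in the $L^2$-critical nonlinear Schr\"odinger equation below $H^1$}, Math. Res. Lett. 12 (2005), 357--375.

\bibitem{FPZ} D. Fang, H. Pecher and S. Zhong, \emph{Low regularity global well-posedness for the two-dimensional Zakharov system}, arXiv:0807.3400.

\bibitem{FZ} D. Fang and S. Zhong, \emph{$L^2$-concentration phenomenon for Zakharov system below energy norm}, arXiv:math/0702181.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.

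\bibitem{GM} L. Glangetas and F. Merle, \emph{Concentration properties of blow-up solutions and instability results for Zakharov equation in dimension two. II}, Comm. Math. Phys. 160 (1994), 349--389.

\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, \emph{On the Zakharov and Zakharov--Schulman systems}, J. Funct. Anal. 127 (1995), 204--234.

\bibitem{K} N. Kishimoto, \emph{Resonant decomposition and the $I$-method for the two-dimensional Zakharov system}, Discrete Contin. Dyn. Syst. 33 (2013), 4095--4122.

\bibitem{LS} J.-E. Lin and W. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. 30 (1978), 245--263.

\bibitem{MT} F. Merle and Y. Tsutsumi, \emph{$L^2$ concentration of blow-up solutions for the nonlinear Schr\"odinger equation with critical power nonlinearity}, J. Differential Equations 84 (1990), 205--214.

\bibitem{P} H. Pecher, \emph{Global rough solutions for the Zakharov system in two spatial dimensions}, arXiv:1203.2173.

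\bibitem{Ste} A. Stefanov, \emph{Strichartz estimates for the Schr\"odinger equation with radial data}, Proc. Amer. Math. Soc. 129 (2001), 1395--1401.

\bibitem{Str} W. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{T} T. Tao, \emph{Spherically averaged endpoint Strichartz estimates for the two-dimensional Schr\"odinger equation}, Comm. Partial Differential Equations 25 (2000), 1471--1485.

\bibitem{Wa} J. Wang, \emph{Almost sharp global well-posedness and low-regularity blow-up for the two-dimensional periodic Zakharov system}, arXiv:2611.11048.

\bibitem{We} M. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\bibitem{Z} V. E. Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP 35 (1972), 908--914.

\bibitem{ZF} S. Zhong and D. Fang, \emph{$L^2$-concentration phenomenon for Zakharov system below energy norm II}, Commun. Pure Appl. Anal. 8 (2009).

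\end{thebibliography}

\end{document}
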